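\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Log-concavity of the number of totally positive Grassmann cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postnikov divided the totally nonnegative Grassmannian $Gr_{k,n}^+$ into cells, and Williams gave a formula for the number of cells of each dimension. We prove that these numbers form a log-concave sequence, for all $k$ and $n$. We also prove that the coefficients of Williams's $q$-analog of the Eulerian numbers are log-concave, which establishes the unimodality that she observed in 2003. Both results rest on a new formula, which expresses the latter coefficients as mixed volumes of consecutive slices of a polytope.
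\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{Lusztig} extended total positivity from matrices to reductive groups and their flag varieties. For the Grassmannian, Postnikov \cite{Postnikov} made the theory combinatorial. The space $Gr_{k,n}^+$ consists of the $k$-planes in $\R^n$ whose nonzero Pl\"ucker coordinates all have the same sign, and he showed that prescribing which coordinates vanish divides it into cells. These are the \emph{totally positive cells}, or positroid cells. Their topology is now understood: Galashin, Karp and Lam \cite{GKL} proved that they make $Gr_{k,n}^+$ a regular CW complex homeomorphic to a ball.

Let $f_r$ be the number of cells of dimension $r$. Williams \cite{Williams} computed the \emph{rank generating function} $A_{k,n}(q)=\sum_r f_rq^r$. From it she derived a $q$-analog $\hat E_{k,n}(q)$ of the Eulerian numbers, which later turned out to count permutations by crossings \cite{Corteel} and by patterns \cite{SW}, and to describe the asymmetric exclusion process \cite{CW}. She observed that the coefficients of $\hat E_{k,n}(q)$ seem to be unimodal, although these polynomials need not have real zeros.

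Her formulas are alternating sums, and they say little about the shape of either sequence. To our knowledge, unimodality has remained open for both. General principles do not decide the question. The face numbers of a convex polytope need not be unimodal \cite{Bjorner}. The $f_r$ are also the Betti numbers of a singular projective variety \cite{FLP}, but the inequalities of Bj\"orner and Ekedahl \cite{BE} give monotonicity only for half of such a sequence, and unimodality fails already for Schubert varieties in Grassmannians \cite{Stanton}.

The main result of this paper, Theorem \ref{main}, is that
\[
f_r^2\ \geq\ f_{r-1}f_{r+1}\qquad\text{for all $k$, $n$ and $r$.}
\]
In particular the face numbers of $Gr_{k,n}^+$ are unimodal. In Theorem \ref{euler} we prove a sharper inequality for the coefficients of $\hat E_{k,n}(q)$, and so confirm Williams's observation.

There are two steps in the proof. First, consider the polytope of probability distributions on $\{-k,\dots,n+1-k\}$ with mean zero, and let $P_t$ be its slice at variance $t$. We show that the coefficient of $q^c$ in $\hat E_{k,n}(q)$ is, up to a constant, the mixed volume of $P_{c+1},\dots,P_{c+n-1}$. The Alexandrov--Fenchel inequality then applies. Second, $A_{k,n}(q)$ is a binomial sum of shifted $q$-Eulerian polynomials, and sums do not preserve log-concavity. Here we use the fact that the polytope for $n-1$ is a facet of the polytope for $n$. This gives an inequality linking three consecutive summands, and these inequalities add up to the theorem.

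The first step has close relatives. Mixed volumes of adjacent slices of a cube appear in \cite{ERS}. Berget, Spink and Tseng \cite{BST} used products of consecutive hypersimplex classes to prove an inequality for $h$-vectors of matroids, and Gao and Yuan \cite{GY} proved the same inequality for flat arrangement polynomials, using consecutive slices of zonotopes. Our inequality \eqref{quadratic} has the same form as theirs and is deduced from mixed volumes in the same way. What is new in this step is the polytope formula for $\hat E_{k,n}(q)$, together with Lemma \ref{replace}, which handles slices of polytopes that are not zonotopes. The inequality \eqref{quadratic} is false for $A_{k,n}(q)$, so the second step requires a different argument.

We write $[i]=1+q+\dots+q^{i-1}$, and $[q^r]F$ for the coefficient of $q^r$ in $F$. A sequence $(s_r)$ of nonnegative numbers is \emph{log-concave} if $s_r^2\ge s_{r-1}s_{r+1}$ for all $r$. If its positive terms are consecutive, it is then unimodal. We call a real symmetric matrix or bilinear form \emph{hyperbolic} if it has at most one positive eigenvalue. This property survives pulling back by a linear map and subtracting a positive semidefinite form.

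\section{Cells and Permutations}

A \emph{loop} of a cell is a coordinate of $\R^n$ which vanishes on all of its $k$-planes. For $k\geq1$, let $E_{k,m}(q)$ be the generating function, by dimension, of the cells of $Gr^+_{k,m}$ without loops. We set $E_{k,m}(q)=0$ for $m<k$. These cells correspond to the permutations of $\{1,\dots,m\}$ with $k$ weak excedences. Put $\hat E_{k,m}(q)=q^{k-m}E_{k,m}(q)$. We need the following results from \cite[Section 5]{Williams} (numbered as in the arXiv version).

\begin{theorem}[Williams] \label{williams}
For $1\le k\le n$,
\begin{equation} \label{loops}
A_{k,n}(q)=\sum_{m=k}^n\binom nm E_{k,m}(q).
\end{equation}
For $1\le k\le m$, the function $\hat E_{k,m}(q)$ is a polynomial of degree $(k-1)(m-k)$, given by
\begin{equation} \label{formula}
\hat E_{k,m}(q)=\sum_{u=0}^{k-1}(-1)^u[k-u]^m\,q^{-k(k-u)}
\left(\binom mu q^{k-u}+\binom m{u-1}\right).
\end{equation}
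\end{theorem}

For example, $A_{2,4}(q)=6\cdot 1+4(3q+q^2)+(6q^2+4q^3+q^4)$.

We first put \eqref{formula} in a more symmetric form, which is equivalent to a formula of Josuat-Verg\`es \cite[Theorem 1]{JV}. Regard $k$ as fixed, and let
\[
S_m=\{-k,-k+1,\dots,m+1-k\}.
\]
For $i,j\in S_m$ put $\omega_i=\prod_{l\in S_m\setminus\{i\}}(i-l)$ and $\kappa_{ij}=(i-j)/(\omega_i\omega_j)$.

\begin{lemma} \label{sparse}
For $1\le k\le m$,
\[
(1-q)^m\hat E_{k,m}(q)=m!\,(m+1)!\sum_{\substack{i,j\in S_m\\ i<0\le j}}\kappa_{ij}\,q^{-ij}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{formula} by $(1-q)^m$ and expand $(1-q^{k-u})^m$. The result is
\[
\sum_{u=0}^{k-1}\sum_{v=0}^{m+1}(-1)^{u+v}
\left(\binom m{u-1}\binom mv-\binom mu\binom m{v-1}\right)q^{(k-u)(v-k)}.
\]
The expression in parentheses equals $\frac{u-v}{m+1}\binom{m+1}u\binom{m+1}v$. So the summand is antisymmetric in $u$ and $v$, and the terms with $v<k$ cancel. Now put $i=u-k$ and $j=v-k$, and use $\omega_i=(-1)^{m+1-u}u!\,(m+1-u)!$.
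\end{proof}

\section{Consecutive Slices of a Polytope}

For $j\in\Z$ let $a_j=(1,j,j^2)$. Any three of these vectors are linearly independent. Let $S$ be a set of $d+3$ integers, where $d\ge0$. For $b\in\R^3$ consider the polytope
\[
K_S(b)=\Big\{p\in\R_{\ge0}^S : \sum_{j\in S}p_ja_j=b\Big\}.
\]
It lies in a translate of the $d$-dimensional space $W=\{p:\sum p_ja_j=0\}$, and we move it into $W$ by a fixed linear projection $\R^S\to W$. Let $U_S(b)$ be its $d$-dimensional volume. We normalize volume on $W$ so that $U_S$ is the density of the image of Lebesgue measure on $\R^S_{\geq0}$ under $p\mapsto\sum p_ja_j$.

The planes spanned by two of the $a_j$, $j\in S$, cut $\R^3$ into open convex cones, called \emph{chambers}. As $b$ ranges over a chamber, the polytopes $K_S(b)$ are either all empty, or they share a normal fan and their vertices depend linearly on $b$. Hence $U_S$ agrees on each chamber with a homogeneous polynomial of degree $d$.

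We are interested in the points $L_t=(1,0,t)$. The polytope $P_t=K_S(L_t)$ is the slice $h=t$ of
\[
P=\Big\{p\in\R^S_{\ge0}:\sum p_j=1,\ \sum jp_j=0\Big\},\qquad\text{where } h(p)=\sum j^2p_j .
\]
The point $L_t$ lies in the span of $a_i$ and $a_j$ only for $t=-ij$. So if $\tau\notin\Z$, then $L_\tau$ lies in a chamber. Let $U_S^\tau$ be the polynomial of that chamber, and define a symmetric multilinear form on $\R^3$ by taking directional derivatives:
\[
\langle b_1,\dots,b_d\rangle_S^\tau=\partial_{b_1}\cdots\partial_{b_d}U^\tau_S .
\]
This form is zero if $P_\tau$ is empty. If $d\ge1$ and $j\in S$, then $U_S(b)=\int_0^\infty U_{S\setminus\{j\}}(b-sa_j)\,ds$, and therefore
\begin{equation} \label{delete}
\langle a_j,b_2,\dots,b_d\rangle^\tau_S=\langle b_2,\dots,b_d\rangle^\tau_{S\setminus\{j\}}.
\end{equation}

A \emph{window at $\tau$} is a finite set $I$ of integers, possibly empty, which contains every integer lying between $\tau$ and one of its elements. Thus for $l\geq 1$ the set $\{c+1,\dots,c+l\}$ is a window at $\tau$ exactly when $c<\tau<c+l+1$. We write $L_I$ and $P_I$ for the lists $(L_t)_{t\in I}$ and $(P_t)_{t\in I}$. Finally, $V$ denotes mixed volume in $W$, with $V(K,\dots,K)$ equal to the volume of $K$.

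\begin{theorem} \label{tool}
Let $\tau\notin\Z$, and let $I$ be a window at $\tau$.
\begin{enumerate}
\item[(a)] If $|I|=d$, then $\langle L_I\rangle^\tau_S\ge0$. If in addition $d\geq1$ and $I$ lies in the interior of $h(P)$, then $\langle L_I\rangle^\tau_S=d!\,V(P_I)$.
\item[(b)] If $|I|=d-2$, then the bilinear form $B(b,b')=\langle b,b',L_I\rangle^\tau_S$ is hyperbolic.
\end{enumerate}
\end{theorem}

We use two standard facts about polytopes $K_1,\dots,K_d$ in $W$; see \cite[Sections 5.1 and 7.3]{Schneider}. Give $W$ a Euclidean structure inducing its volume. Let $\sigma_K$ be the support function of $K$, and let $K^u$ be the face of $K$ on which $u$ is maximal. The first fact is the formula
\begin{equation} \label{facets}
V(K_1,\dots,K_d)=\frac1d\sum_{|u|=1}\sigma_{K_1}(u)\,V(K_2^u,\dots,K_d^u).
\end{equation}
The mixed volumes on the right are $(d-1)$-dimensional, and they vanish whenever one of the faces is a point. The second fact is the Alexandrov--Fenchel inequality,
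\[
V(K_1,K_2,K_3,\dots,K_d)^2\ge V(K_1,K_1,K_3,\dots,K_d)\,V(K_2,K_2,K_3,\dots,K_d).
\]

Suppose that $d\ge1$ and $P_\tau\neq\emptyset$. On the chamber of $L_\tau$, the map $b\mapsto K_S(b)$ is Minkowski linear. It extends to a linear map $b\mapsto\bar K(b)$ from $\R^3$ to formal differences of polytopes. Extending $V$ multilinearly, we have
\begin{equation} \label{polar}
\langle b_1,\dots,b_d\rangle^\tau_S=d!\,V(\bar K(b_1),\dots,\bar K(b_d)).
\end{equation}
In general $\bar K(L_t)$ differs from $P_t$. The next lemma says that inside a window the difference cannot be seen.

\begin{lemma} \label{replace}
Let $I\subset h(P)$ be a window at $\tau$. In a mixed volume whose entries include $\bar K(L_t)$ for all $t\in I$, and whose other entries are any differences of polytopes, replacing each of these $\bar K(L_t)$ by $P_t$ does not change the value.
\end{lemma}

\begin{proof}
A vertex of $P$ is supported on $\{0\}$ or on a pair $i<0<j$, where $h$ is $0$ or $-ij$. An edge of $P$ is supported on three indices, so $h$ is not constant on it. Thus a face of $P$ on which $h$ is constant is a vertex, and $h$ is an integer there.

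We make the replacements one at a time, in order of increasing distance from $\tau$. When we reach $t$, the other entries include $P_s$ for every integer $s$ strictly between $\tau$ and $t$. By multilinearity we may assume that the remaining entries are polytopes. By \eqref{facets}, it is enough to show that $P_t$ and $\bar K(L_t)$ have the same support value at each $u$ for which none of these faces $P_s^u$ is a point.

Fix such a $u$, and let $\phi(s)=\sigma_{P_s}(u)$. The graph of $\phi$ is the upper boundary of the image of $P$ under the linear map $(h,u)$ to $\R^2$. A breakpoint $(s,\phi(s))$ is a vertex of this image. Its preimage $P_s^u$ is then a face of $P$ on which $h$ is constant, so $P_s^u$ is a point and $s$ is an integer. Hence $\phi$ has no breakpoint at $\tau$ or strictly between $\tau$ and $t$. The support value of $\bar K(L_s)$ at $u$ is an affine function of $s$ which agrees with $\phi$ near $\tau$. It therefore agrees with $\phi$ at $t$.
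\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
We may assume that $d\ge1$ and $P_\tau\ne\emptyset$. (The latter holds automatically in the second part of (a), since $h(P)$ has integer endpoints.) Suppose first that $I\not\subset h(P)$. Then the window $I\cap h(P)$ contains an endpoint $t$ of $h(P)$, and $P_t$ is a point. By \eqref{polar} and Lemma \ref{replace}, every bracket containing $L_I$ vanishes, and we are done.

Now let $I\subset h(P)$. Part (a) follows from \eqref{polar} and Lemma \ref{replace}. In (b) they give $B(b,b')=d!\,V(K_S(b),K_S(b'),P_I)$ for $b,b'$ in the chamber of $L_\tau$. If $B\neq0$, some $b$ in this open cone has $B(b,b)>0$. Let $B(b,w)=0$. The Alexandrov--Fenchel inequality for $b$ and $b+\epsilon w$, with $\epsilon$ small, gives $B(w,w)\le0$. So $B$ is negative semidefinite on a hyperplane.
\end{proof}

\section{The $q$-Analog of the Eulerian Numbers}

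In this section $S=S_m$, so that $d=m-1$ and $h(P)=[0,\,k(m+1-k)]$. We write $\langle\cdots\rangle^\tau_m$ for $\langle\cdots\rangle^\tau_{S_m}$, and we put $e_c=[q^c]\hat E_{k,m}(q)$ for $c\in\Z$.

\begin{theorem} \label{euler}
Let $1\le k\le m$ and $m\ge3$. For $0\le c\le(k-1)(m-k)$,
\begin{equation} \label{mixed}
e_c=m!\,(m+1)!\;V(P_{c+1},P_{c+2},\dots,P_{c+m-1})>0 .
\end{equation}
For every $c$,
\begin{equation} \label{quadratic}
m\,e_c^2\ \ge\ e_c(e_{c-1}+e_{c+1})+(m-2)\,e_{c-1}e_{c+1}.
\end{equation}
In particular, the coefficients of $\hat E_{k,m}(q)$ are log-concave and unimodal.
\end{theorem}

For $m\le2$ we have $\hat E_{k,m}(q)=1$. The inequality \eqref{quadratic} is sharp: $\hat E_{3,5}(q)=20+25q+15q^2+5q^3+q^4$ gives equality at $c=3$.

The link between permutations and volumes is the following proposition.

\begin{proposition} \label{bracket}
Let $1\le k\le m$ and $c\in\Z$. If $\tau\notin\Z$ and $c<\tau<c+m$, then
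\[
e_c=m\,(m+1)!\,\langle L_{c+1},\dots,L_{c+m-1}\rangle_m^\tau .
\]
The same holds for $m=k-1\geq1$, when both sides vanish.
\end{proposition}

\begin{proof}
If $m=k-1$, then $S_m$ has no positive element, so $P_\tau$ is empty. Let $m\ge k$.

For $0<\epsilon<1$, consider $Q=\{p\in\R^{S_m}_{\ge0}:\sum p_j=1,\ \sum jp_j=-\epsilon\}$. This is a simple polytope of dimension $m$, with one vertex for each pair $i<0\le j$ in $S_m$, namely the point supported on $\{i,j\}$. The $p_l$ with $l\ne i,j$ are coordinates at this vertex. In these coordinates
\[
h=h_{ij}+\sum_{l\ne i,j}(l-i)(l-j)\,p_l,\qquad h_{ij}=-ij-\epsilon(i+j),
\]
and the measure whose image under $h$ has density $U_{S_m}(1,-\epsilon,t)$ is $(j-i)^{-1}\prod dp_l$. The formula of Brion and Lawrence \cite{Brion, Lawrence} states that the integral of $e^{-zh}$ over a simple polytope is the sum of its integrals over the vertex cones, each continued as a meromorphic function of the linear form $zh$. It gives
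\begin{equation} \label{laplace}
\int_Q e^{-zh}=\sum_{i<0\le j}\frac{e^{-zh_{ij}}}{z^m(j-i)\prod_{l\ne i,j}(l-i)(l-j)}
=z^{-m}\sum_{i<0\le j}\kappa_{ij}\,e^{-zh_{ij}}.
\end{equation}
Invert the Laplace transform and let $\epsilon\to0$. For $t$ near $\tau$, and hence identically in $t$, we obtain
\[
U^\tau_{S_m}(L_t)=\frac1{d!}\sum_{-ij<\tau}\kappa_{ij}\,(t+ij)^d,
\]
where the sum is still over pairs $i<0\le j$. A symmetric multiaffine function is determined by its diagonal, so
\[
\langle L_{t_1},\dots,L_{t_d}\rangle^\tau_m=\sum_{-ij<\tau}\kappa_{ij}\,(t_1+ij)\cdots(t_d+ij).
\]
Take $t_l=c+l$. The terms with $c<-ij<\tau$ vanish, since for them $-ij$ is one of the $t_l$. What remains is
\[
d!\sum_{-ij\le c}\kappa_{ij}\binom{c+ij+d}{d}
=(m-1)!\;[q^c]\,\frac{\sum\kappa_{ij}q^{-ij}}{(1-q)^m}.
\]
Now apply Lemma \ref{sparse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
If $0\le c\le(k-1)(m-k)$, then $c+1,\dots,c+m-1$ lie in the interior of $h(P)$, so the corresponding slices are $d$-dimensional. Thus \eqref{mixed} follows from Proposition \ref{bracket} and Theorem \ref{tool}(a).

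Now let $c$ be arbitrary. Put $T=c+m-1$ and
\begin{equation} \label{setup}
\begin{gathered}
\tau=T-\tfrac12,\qquad I=\{T-m+3,\dots,T-1\},\qquad B(b,b')=\langle b,b',L_I\rangle_m^\tau,\\
X=L_T,\qquad Y=L_{T-m+2},\qquad H=(0,0,1)=\frac{X-Y}{m-2}.
\end{gathered}
\end{equation}
The set $I$ is a window at $\tau$ with $m-3$ elements, so $B$ is hyperbolic. Since $m\ge3$, Proposition \ref{bracket} applies with this $\tau$ to each of $c+1$, $c$ and $c-1$. With $\mu=m\,(m+1)!$, it gives
\[
e_{c+1}=\mu B(X,X+H),\qquad e_c=\mu B(X,Y),\qquad e_{c-1}=\mu B(Y,Y-H).
\]
Substituting for $H$, we find
\begin{equation} \label{gram}
\mu B(X,X)=\frac{(m-2)e_{c+1}+e_c}{m-1},\qquad
\mu B(Y,Y)=\frac{(m-2)e_{c-1}+e_c}{m-1}.
\end{equation}
These numbers are nonnegative, so $B(X,Y)^2\ge B(X,X)B(Y,Y)$. Expanding and dividing by $m-2$ gives \eqref{quadratic}. Finally, with $g=\sqrt{e_{c-1}e_{c+1}}$, the inequality \eqref{quadratic} implies $me_c^2\ge2e_cg+(m-2)g^2$, and hence $e_c\ge g$.
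\end{proof}

\begin{remark}
\rm In the language of splines, Proposition \ref{bracket} evaluates the polar form \cite{Ramshaw} of the function $t\mapsto\operatorname{vol}P_t$ at consecutive knots. In the coordinates $\sum_{j\ge i}p_j$, the polytope $P$ is the dominant part of a hypersimplex. It is therefore one of the polytopes used in \cite{BGH} to prove an asymptotic form of log-concavity for Bruhat intervals.
\end{remark}

\section{The Rank Generating Function of $Gr_{k,n}^+$}

We come to the main theorem.

\begin{theorem} \label{main}
Let $0\le k\le n$, and let $f_r$ be the number of $r$-dimensional cells of $Gr_{k,n}^+$. Then $f_0,f_1,\dots,f_{k(n-k)}$ is a log-concave sequence of positive integers. In particular, it is unimodal.
\end{theorem}

This sequence does not satisfy the analog of \eqref{quadratic}. At $r=0$ that inequality would say $f_1\le nf_0$, whereas $f_1/f_0=k(n-k)/2$.

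The case $k=0$ is trivial, and $f_r=\binom n{r+1}$ for $k=1$. So fix $k\ge2$ and $r\ge1$. For $m\in\Z$ define
\[
x_m=\frac{[q^{r-1}]E_{k,m}(q)}{m!},\qquad
y_m=\frac{[q^{r}]E_{k,m}(q)}{m!},\qquad
z_m=\frac{[q^{r+1}]E_{k,m}(q)}{m!},
\]
all three being zero for $m<k$. Form the matrices
\begin{equation} \label{matrix}
M_m=\begin{pmatrix}
z_m & y_m & y_{m-1}\\
y_m & x_m & x_{m-1}\\
y_{m-1} & x_{m-1} & x_{m-2}-x_{m-1}
\end{pmatrix}.
\end{equation}
The theorem follows from two statements about them. The first is geometric, and the second is elementary.

\begin{proposition} \label{local}
Every matrix $M_m$ is hyperbolic.
\end{proposition}

\begin{lemma} \label{sum}
Let $(x_m)$, $(y_m)$, $(z_m)$ be any sequences of nonnegative numbers indexed by the integers $m\le n$. Suppose that there are integers $m_0\le m_1\le n$ such that $x_m>0$ exactly for $m\in[m_0,m_1]$, that $y_m=0$ for $m\notin[m_0,m_1+1]$, and that $z_m=0$ for $m\notin[m_0,m_1+2]$. If the matrices \eqref{matrix} are hyperbolic for all $m\le n$, then
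\[
\Big(\sum_{m\le n}\frac{y_m}{(n-m)!}\Big)^2\ \ge\
\Big(\sum_{m\le n}\frac{x_m}{(n-m)!}\Big)\Big(\sum_{m\le n}\frac{z_m}{(n-m)!}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{williams} and \ref{euler}, for $m\geq k$ the coefficient of $q^s$ in $E_{k,m}(q)$ is positive exactly when $m-k\le s\le k(m-k)$. Taking $m=\min(n,k+s)$ in \eqref{loops} shows that $f_s>0$ for $0\le s\le k(n-k)$. For $1\le r<k(n-k)$, the hypotheses of Lemma \ref{sum} hold with
\[
m_0=k+\lceil (r-1)/k\rceil,\qquad m_1=\min(n,\,k+r-1),
\]
by Proposition \ref{local}. By \eqref{loops}, the three sums in the lemma are $f_r/n!$, $f_{r-1}/n!$ and $f_{r+1}/n!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
If $m\le k$, the only entry of $M_m$ that can be nonzero is $x_m$, because $E_{k,k}(q)=1$. So let $m\ge k+1\ge3$. We use the notation \eqref{setup} with $c=r+k-m$. Thus $T=r+k-1\ge k$, which does not depend on $m$. We also need the vectors belonging to the first element and the last two elements of $S_m$:
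\[
F=a_{-k},\qquad D'=a_{m-k},\qquad D=a_{m+1-k}.
\]
By \eqref{delete}, an entry $D$ changes $S_m$ to $S_{m-1}$, and a further entry $D'$ changes it to $S_{m-2}$. So Proposition \ref{bracket} gives
\begin{equation} \label{off}
\begin{gathered}
B(D,X)=\frac{y_{m-1}}{(m-1)m},\qquad B(D,Y)=\frac{x_{m-1}}{(m-1)m},\\
B(D,D')=\frac{x_{m-2}}{(m-2)(m-1)}.
\end{gathered}
\end{equation}
Here the hypotheses on $\tau$ read $T-m+2<\tau<T+1$, $T-m+1<\tau<T$ and $T-m+2<\tau<T$, and all three hold.

It remains to bound $B(D,D)$ from below. The second divided difference of $j\mapsto a_j$ is $H$, so
\[
H=\frac F{m(m+1)}-\frac{D'}m+\frac D{m+1}.
\]
With $\theta=\frac{m-2}{m(m+1)}$, we can rewrite this as
\begin{equation} \label{relation}
\frac D{m+1}=\frac{D'}m-\frac Y{m-2}+\frac{X-\theta F}{m-2}.
\end{equation}

We claim that $B(D,X-\theta F)\ge0$. If $T>k(m-k)$, then $\tau$ exceeds the largest variance of a distribution of mean zero on $S_{m-1}$, so $B(D,\cdot)=\langle\,\cdot\,,L_I\rangle^\tau_{m-1}$ is zero. Otherwise $k\le T\le k(m-k)$, and $X$ is a convex combination of $L_k$ and $L_{k(m-k)}$. For $j=1$ and $j=m-k$ we have
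\[
L_{kj}=\frac j{k+j}\,F+\frac k{k+j}\,a_j,\qquad \frac j{k+j}\ge\frac1{k+1}\ge\frac1m>\theta .
\]
Hence $X-\theta F$ is a nonnegative combination of the $a_j$ with $j\in S_{m-1}$. For each such $j$, the number $B(D,a_j)=\langle L_I\rangle^\tau_{S_{m-1}\setminus\{j\}}$ is nonnegative by Theorem \ref{tool}(a). This proves the claim.

Pairing \eqref{relation} with $D$ and using \eqref{off}, we get
\begin{equation} \label{corner}
\frac{B(D,D)}{m+1}\ \ge\ \frac{x_{m-2}-x_{m-1}}{(m-2)(m-1)m}.
\end{equation}
Put $Z=\frac{m-2}{m+1}D$. By \eqref{gram}, \eqref{off} and \eqref{corner}, the Gram matrix of $X,Y,Z$ with respect to the hyperbolic form $\frac{(m-1)m(m+1)}{m-2}B$ is
\[
M_m+\frac{y_m}{m-2}\begin{pmatrix}1&1&0\\1&1&0\\0&0&0\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&0&0\\0&0&\eta\end{pmatrix}
\]
for some $\eta\ge0$. The last two terms are positive semidefinite, so $M_m$ is hyperbolic.
\end{proof}

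The proof of Lemma \ref{sum} is a discrete version of the variance argument of Brascamp and Lieb \cite{BL} for marginals of log-concave functions. The square which appears at the end is of the kind found in Bochner identities for birth and death chains \cite{CDP}.

\begin{proof}[Proof of Lemma \ref{sum}]
We need one fact from linear algebra. Suppose that $M$ is hyperbolic, $u^{\mathsf T}Mu\ge0$, $Mu\ne0$ and $u^{\mathsf T}Mv=0$. Then $v^{\mathsf T}Mv\le0$. For otherwise we could choose $u'$ with $u^{\mathsf T}Mu'>0$ and $v^{\mathsf T}Mu'=0$, and $M$ would be positive definite on the plane spanned by $v$ and $u+\epsilon u'$, for small $\epsilon>0$.

Let $w_m=1/(n-m)!$ for $m\le n$, and $w_m=0$ for $m>n$. Then $w_{m+1}=(n-m)w_m$. Put
\[
\lambda=\frac{\sum w_my_m}{\sum w_mx_m},\qquad \Phi_m=\sum_{j=m}^nw_j(y_j-\lambda x_j).
\]
Then $\Phi_m=0$ unless $m_0<m\le\min(n,m_1+1)$. In this range define $\beta_m=\Phi_m/(w_mx_{m-1})$. If $m_1+2\le n$, put $\beta_{m_1+2}=\beta_{m_1+1}$. Let all other $\beta_m$ be zero. Then $\Phi_m=w_m\beta_mx_{m-1}$ for every $m\le n+1$. With $\alpha_m=\lambda-(n-m)\beta_{m+1}$, the equation $w_m(y_m-\lambda x_m)=\Phi_m-\Phi_{m+1}$ becomes
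\begin{equation} \label{flux}
y_m=\alpha_mx_m+\beta_mx_{m-1}\qquad(m\le n).
\end{equation}

Let $v_m=(1,-\alpha_m,-\beta_m)^{\mathsf T}$. We claim that $v_m^{\mathsf T}M_mv_m\le0$ for all $m\le n$. If $m_0\le m\le m_1+1$, apply the fact above with $u=(0,1,0)^{\mathsf T}$. The second column of $M_m$ is nonzero, and the second entry of $M_mv_m$ vanishes by \eqref{flux}. If $m=m_1+2$, use $u=(0,0,1)^{\mathsf T}$ instead. Now $x_{m-1}=0$ and $u^{\mathsf T}M_mu=x_{m-2}>0$, while the third entry of $M_mv_m$ is $y_{m-1}-\beta_{m-1}x_{m-2}$, which vanishes by \eqref{flux}. For all other $m$ the matrix $M_m$ is zero. This proves the claim.

We have
\begin{multline*}
v_m^{\mathsf T}M_mv_m=z_m-2\alpha_my_m-2\beta_my_{m-1}\\
+\alpha_m^2x_m+(2\alpha_m\beta_m-\beta_m^2)x_{m-1}+\beta_m^2x_{m-2}.
\end{multline*}
Multiply by $w_m$, sum over $m\le n$, and collect terms. Write $i=n-m$. The coefficient of $w_my_m$ is $-2\alpha_m-2i\beta_{m+1}=-2\lambda$. The coefficient of $w_mx_m$ is
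\[
\alpha_m^2+i\,(2\alpha_{m+1}\beta_{m+1}-\beta_{m+1}^2)+i(i-1)\beta_{m+2}^2 .
\]
On substituting $\alpha_m=\lambda-i\beta_{m+1}$ and $\alpha_{m+1}=\lambda-(i-1)\beta_{m+2}$, this becomes
\[
\lambda^2+i(i-1)(\beta_{m+1}-\beta_{m+2})^2,
\]
which is at least $\lambda^2$. Therefore
\[
0\ \ge\ \sum w_mz_m-2\lambda\sum w_my_m+\lambda^2\sum w_mx_m
=\sum w_mz_m-\frac{(\sum w_my_m)^2}{\sum w_mx_m}. \qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Connections with Patterns and Betti Numbers}

Both families of polynomials occur elsewhere, and our theorems carry over.

A \emph{crossing} of a permutation $\pi$ is a pair $i<j$ with $j\le\pi(i)<\pi(j)$ or $\pi(i)<\pi(j)<i$. An occurrence of the \emph{pattern} $2$-$31$ is a pair $i<j$ with $\pi(j+1)<\pi(i)<\pi(j)$. The polynomial $\hat E_{k,n}(q)$ counts the permutations of $\{1,\dots,n\}$ with $k$ weak excedences by crossings \cite{Corteel}, and those with $k-1$ descents by occurrences of $2$-$31$ \cite{SW}. Theorem \ref{euler} therefore gives the following.

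\begin{corollary}
Among the permutations of $\{1,\dots,n\}$ with a given number of weak excedences, the number with $c$ crossings is log-concave in $c$. Among those with a given number of descents, the number with $c$ occurrences of $2$-$31$ is log-concave in $c$.
\end{corollary}

Let $X(k,n)$ be the variety of $n$-tuples $(V_i)_{i\in\Z/n\Z}$ of $k$-planes in $\mathbb C^n$ with $\mathrm{pr}_iV_i\subset V_{i+1}$, where $\mathrm{pr}_i$ sets the $i$th coordinate to zero. Feigin, Lanini and P\"utz \cite{FLP} showed that it has a paving by affine spaces whose cell poset is dual to that of $Gr^+_{k,n}$, so that its Poincar\'e polynomial is $q^{k(n-k)}A_{k,n}(q^{-1})$. For $1<k\le n$, Zhu \cite{Zhu} showed that the same polynomial is the Hilbert series of the quotient $R$ of $\mathbb Q[t_1,\dots,t_n]$ by the powers $t_i^{k+1}$ and the elementary symmetric polynomials of degree $n-k+1$ in any $n-1$ of the variables. So Theorem \ref{main} has the following consequence.

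\begin{corollary}
The even Betti numbers of $X(k,n)$ are log-concave. For $1<k\le n$, so is the Hilbert function of $R$.
\end{corollary}

Our proof uses the sum over all Young diagrams in the $k\times(n-k)$ rectangle in an essential way. It does not apply to Williams's polynomials $F_\lambda(q)$, which count the cells lying in a single Schubert cell. We do not know whether these are always log-concave.

\end{document}
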